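\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\ul{\underline}
\def\ve{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Multiple decompositions and moments]{On multiple decompositions of trigonometric polynomials and the trigonometric moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the solutions of the equation $P_1\circ w_1=\dots=P_s\circ w_s$, where $s$ is arbitrary, the $P_i$ are real polynomials, and the $w_i$ are real trigonometric polynomials. We then solve the trigonometric moment problem: for every real trigonometric polynomial $p$ we find all $q$ such that $\int_0^{2\pi}p^j\,dq=0$ for $j\geq0$. This proves a conjecture of \'Alvarez, Bravo and Christopher, with at most two compositional summands. The main tool is a structure theorem for Schur rings over dihedral groups.
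\end{abstract}
\maketitle

\section{Introduction}

Ritt \cite{ritt} found all polynomial solutions of $P_1\circ W_1=P_2\circ W_2$. Two later results connect his theory with the center problem for the Abel differential equation. Pakovich and Muzychuk \cite{pm} proved that polynomials $P,Q$ satisfy $\int_0^1P^jdQ=0$, $j\ge0$, exactly when $Q$ is a sum of polynomials in right compositional factors $W$ of $P$ with $W(0)=W(1)$. Pakovich \cite{pg} then made this answer explicit by studying the equation
\begin{equation}\label{poly}
P_1\circ W_1=P_2\circ W_2=\dots=P_s\circ W_s .
\end{equation}

The Abel equations that come from planar vector fields have coefficients in the ring $\R_t[\theta]=\R[\cos\theta,\sin\theta]$. For this ring the counterpart of \eqref{poly} is
\begin{equation}\label{mult}
p=P_1\circ w_1=P_2\circ w_2=\dots=P_s\circ w_s,\qquad P_i\in\R[x],\quad w_i\in\R_t[\theta],
\end{equation}
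and the \emph{trigonometric moment problem} asks, given $p\in\R_t[\theta]$, for all $q\in\R_t[\theta]$ such that
\begin{equation}\label{mom}
\int_0^{2\pi}p^j\,dq=0,\qquad j\geq0 .
\end{equation}

Equation \eqref{mult} with $s=2$ was studied by Pakovich \cite{pt}, with problem \eqref{mom} as the motivation. For \eqref{mom} two kinds of solutions are known. If $p=P\circ w$, then every $Q\circ w$ with $Q\in\R[x]$ is a solution. If $p$ has period $2\pi/d$, then so is every $q$ containing no frequency divisible by $d$. \'Alvarez, Bravo and Christopher \cite{abc} conjectured that these two mechanisms account for all solutions. They verified this by computer for $p$ of degree at most $15$, and proved it for $p$ of prime degree. For complex coefficients the statement is false (\cite{ppz}, \cite{abc}). In this paper we solve \eqref{mult} for every $s$ and \eqref{mom} for every $p$.

The \emph{degree} of a trigonometric polynomial is its highest frequency. Let $p\in\R_t[\theta]\setminus\R$. We call $w\in\R_t[\theta]$ a \emph{right factor} of $p$ if $p=P\circ w$ with $P\in\R[x]$. Right factors $w$ and $\alpha w+\beta$, where $\alpha,\beta\in\R$ and $\alpha\neq0$, are \emph{equivalent}, and so are the corresponding decompositions. We always count right factors up to equivalence. We say that $w$ is \emph{prime} if it is its only right factor. Every right factor is a polynomial in a prime one. A number $b\in\R$ is an \emph{axis} of $p$ if $p(2b-\theta)=p(\theta)$. The Chebyshev polynomials are denoted by $T_n$.

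\begin{theorem}\label{t1}
Let $p\in\R_t[\theta]\setminus\R$ have least period $2\pi/d$, and let \eqref{mult} hold.

\smallskip\noindent
{\rm 1.} If $p$ has no axis, then it has exactly one prime right factor $w$. Thus $w_i=W_i\circ w$ for all $i$, where the $P_i,W_i\in\R[x]$ satisfy \eqref{poly}.

\smallskip\noindent
{\rm 2.} If $p$ has an axis, shift $\theta$ so that $p=A\circ\cos d\theta$ with $A\in\R[x]$. Then each $P_i\circ w_i$ is equivalent to one of the following decompositions of $p$, in which $U,W,S\in\R[x]$:
\begin{itemize}
\item[a)] $\big(A\circ(-1)^jT_{d/k}\big)\circ\cos(k\theta+\pi jk/d)$, where $k\mid d$ and $j\in\Z$;
\item[b)] $U\circ W(\cos d\theta)$, where $A=U\circ W$;
\item[c)] $U(x^2)\circ\big(f(\theta)S(\cos d\theta)\big)$, where $A=U\circ(\kappa S^2)$, and $(f,\kappa)$ is either $(\sin d\theta,\,1-x^2)$ or, for even $d$, one of $(\cos\frac{d\theta}2,\,\frac{1+x}2)$, $(\sin\frac{d\theta}2,\,\frac{1-x}2)$.
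\end{itemize}
The prime right factors of $p$ are the $d$ functions $\cos(\theta+\pi j/d)$, $0\le j<d$, and at most one more. The additional one exists if and only if
\begin{equation}\label{exc}
A=U\circ\big((1-x^2)S^2\big)
\end{equation}
for some $U,S\in\R[x]$. It is then $w_*=\sin d\theta\,S(\cos d\theta)$, with $S$ of the least degree possible in \eqref{exc}.

\smallskip\noindent
{\rm 3.} If every two of $w_1,\dots,w_s$ have a common right factor, then all of them have one.
\end{theorem}

We call $p$ \emph{exceptional} if it has an axis and \eqref{exc} holds. Our main result is the following.

\begin{theorem}\label{t2}
Let $p\in\R_t[\theta]\setminus\R$ have least period $2\pi/d$. There are right factors $w_1,w_2$ of $p$ such that $q\in\R_t[\theta]$ satisfies \eqref{mom} if and only if
\begin{equation}\label{ans}
q=q_0+Q_1\circ w_1+Q_2\circ w_2,
\end{equation}
where $Q_1,Q_2\in\R[x]$ and $q_0$ is a linear combination of the functions $\cos m\theta$, $\sin m\theta$ with $d\nmid m$.

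If $p$ is exceptional, then, in the notation of Theorem \ref{t1}, one can take $w_1=\cos d\theta$ and $w_2=w_*$. Otherwise one can take $Q_2=0$ and $w_1=\widetilde w(d\theta)$, where $\widetilde w$ is the only prime right factor of $p(\theta/d)$.
\end{theorem}

Notice that two compositional summands can be necessary. For example, let $w_*=\sin\theta\,(2+\cos\theta)$ and $p=w_*^2$. Then $d=1$, and the solution $q=\cos\theta+w_*$ is a polynomial in neither of the two prime right factors of $p$. On the other hand, if $d=1$ and $p$ is not exceptional, then \eqref{mom} forces $p$ and $q$ to be polynomials in a single $w$. Condition \eqref{mom} is necessary for the equation $y'=p'y^2+\epsilon q'y^3$ to have a center for all $\epsilon$ (see \cite{abc}, \cite{bpy}). So for such $p$ every parametric center is a composition center. We do not settle the parametric center problem for the remaining $p$.

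By part 3 of Theorem \ref{t1}, the dichotomy of \cite[Theorem 1.1]{pt} holds for every $s$: either \eqref{mult} reduces to \eqref{poly}, or some pair $w_i,w_j$ has no common right factor and so belongs to case 2 of that theorem. In solving \eqref{poly} over $\R$ one must allow for a second real form of the Chebyshev solutions, such as the commuting pair $x^3+3x$, $x^5+5x^3+5x$, which is missing from case 1 there. The assertions of Theorem \ref{t1} about prime factors could also be derived from \cite{pt}. Our proof uses neither the main theorem of \cite{pt} nor the classification of double decompositions of Laurent polynomials \cite{pl} on which it rests.

Our approach is modelled on \cite{pm}, where the full cycle in the monodromy group of a polynomial gives a Schur ring over a cyclic group. The monodromy group of a Laurent polynomial need not have a regular subgroup. That real coefficients impose extra structure on this group was noticed in \cite{abc}. We use the fact that the Galois group over $\R(p)$, rather than $\C(p)$, always contains a regular \emph{dihedral} subgroup. Wielandt \cite{w1} proved that a primitive group with such a subgroup is doubly transitive. We need a result that also covers imprimitive groups, and this is Theorem \ref{main}.

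In the second section we attach a Schur ring to $p$. In the third we prove the structure theorem. In the fourth we deduce Theorems \ref{t1} and \ref{t2}.

\section{Decompositions in $\R_t[\theta]$ and Schur rings}

Let $D$ be a finite group, and put $\ul T=\sum_{g\in T}g$ for $T\subset D$. Consider a partition of $D$ that has $\{1\}$ as a part and whose parts are permuted by inversion. If the span $\A$ of the sums $\ul T$ of its parts is a subalgebra of $\Q D$, then $\A$ is a \emph{Schur ring}, and the parts are its \emph{basic sets}. A subgroup $H$ with $\ul H\in\A$ is an \emph{$\A$-subgroup}, and we write $e_H=\ul H/|H|$.

We use the following standard facts (\cite[\S\S22--24]{w2}). A subspace of $\Q D$ that contains $\ul D$ and is closed under the coefficientwise product is spanned by the sums of the parts of a partition. Intersections of $\A$-subgroups, subgroups generated by basic sets, and the stabilizers $\{g:gX=X\}$ for $X\in\A$ are $\A$-subgroups. Finally, if a permutation group on $D$ contains the left translations, then the orbits of the stabilizer of $1$ are the basic sets of a Schur ring.

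Let $K=\R_t(\theta)$ be the quotient field of $\R_t[\theta]$, and let $p$ have degree $n\ge1$ and least period $2\pi/d$. Setting $z=e^{i\theta}$, we regard $p$ as a Laurent polynomial with poles of order $n$ at $0$ and $\infty$. Thus
\[
[K:\R(p)]=[\C(z):\C(p)]=2n .
\]
Fix a branch $\tau$ of $p^{1/n}$ near $z=\infty$. Expansion in powers of $1/\tau$ embeds $K$ in the field $F=\C((1/\tau))$. The substitution $\tau\mapsto e^{2\pi i/n}\tau$ generates a cyclic group $C$ of automorphisms of $F$. Together with the conjugation $c$ of coefficients it generates a dihedral group $D=C\cup Cc$ of order $2n$, which fixes $\R(p)$. We denote by $C_k$ the subgroup of $C$ of order $k$.

The series $\tan\theta$ has constant term $-i$, so it is not fixed by any element of $Cc$. The series $\cos\theta=a\tau+\cdots$, $a\ne0$, is not fixed by any element of $C\setminus\{1\}$. Hence the restrictions $g|_K$, $g\in D$, are distinct, and they are all the $2n$ embeddings of $K$ over $\R(p)$. We identify the set of these embeddings with $D$.

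Let $N\subset F$ be the compositum of $\C$ and the fields $gK$, and put $G={\rm Gal}(N/\R(p))$ and $G_1={\rm Gal}(N/K)$. The group $G$ permutes the embeddings. This gives an action $X\mapsto\gamma\cdot X$ on $\Q D$ that extends left multiplication by $D$ and satisfies
\[
\gamma(Xq)=(\gamma\cdot X)q,\qquad \gamma\in G,\quad X\in\Q D,\quad q\in K.
\]
The $G_1$-invariant elements of $\Q D$ form a Schur ring $\A_p$, and $\A_pK\subset K$. For $X'\in\A_p$ we have $\gamma(XX'q)=(\gamma\cdot X)X'q$. Since distinct embeddings are linearly independent, it follows that
\begin{equation}\label{comm}
\gamma\cdot(XX')=(\gamma\cdot X)X',\qquad X\in\Q D,\quad X'\in\A_p .
\end{equation}

\begin{lemma}\label{corr}
Assigning to a field $K'$, $\R(p)\subset K'\subset K$, its pointwise stabilizer $H$ in $D$ gives an inclusion-reversing bijection onto the set of $\A_p$-subgroups. Here $|H|=[K:K']$, and $\ul H$ acts on $K$ as the trace to $K'$. If $H=C_k$, then $K'=\R_t(k\theta)$. If $H\not\subset C$, then $K'=\R(w)$, where $w$ is a right factor of $p$ of degree $|H|/2$.
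\end{lemma}

\begin{proof}
The group $H$ is the set of all embeddings of $K$ over $K'$. So it is $G_1$-invariant, has order $[K:K']$, and $\ul H$ is the trace. In particular $K'=\ul HK$ is determined by $H$.

Conversely, let $H$ be an $\A_p$-subgroup, and let $K'$ be the field of elements of $K$ fixed by $H$. For $x\in K$ the coefficients of $\prod_{h\in H}(t-hx)$ are fixed by $G_1$ and by $H$. Hence $[K:K']\le|H|$, and $H$ is the whole stabilizer of $K'$.

By the L\"uroth theorem and \cite[Lemma 2.3]{pt} (see also \cite{cgm}, \cite{ggl}), either $K'=\R(w)$ for a right factor $w$ of $p$, or $K'=\R(\tan(k\theta/2))=\R_t(k\theta)$ for some $k$. In the first case put $k=\deg w$. Then $|H|=2k$, while $|H\cap C|$ divides $k$ because $w=a\tau^k+\cdots$. So $H\not\subset C$. In the second case $|H|=k$, and $H\subset C$ because $\tan k\theta$ has constant term $-i$.
\end{proof}

In particular, $C_k$ is an $\A_p$-subgroup if and only if $k\mid d$. A nonconstant $w\in\R_t[\theta]$ takes every complex value, so $\R(w)\cap\R_t[\theta]=\R[w]$. Therefore the right factors of $p$ correspond bijectively to the $\A_p$-subgroups not contained in $C$, and the prime ones correspond to the minimal such subgroups.

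\section{Schur rings over dihedral groups}

In this section $D=C\cup Cc$ is any dihedral group of order $2n\ge2$, with $C$ cyclic of order $n$. We write elements of $\Q D$ as $X=X_0+X_1c$ with $X_0,X_1\in\Q C$, and denote by $X\mapsto\bar X$ the linear extension of inversion. Let $\ve$ be the character of $D$ equal to $1$ on $C$ and to $-1$ on $Cc$.

We call a Schur ring $\A$ over $D$ \emph{reduced} if every basic set other than $\{1\}$ meets $Cc$, that is, if $\A\cap\Q C=\Q$. By Lemma \ref{corr}, the ring $\A_p$ is reduced when $d=1$.

\begin{lemma}\label{sym}
Let $\A$ be reduced. Then $\bar X=X$ for all $X\in\A$, and $\A$ is commutative. At most one basic set lies in $Cc$, and such a set consists of a single element $\iota$.
\end{lemma}

\begin{proof}
The element $X-\bar X=X_0-\bar X_0$ lies in $\A\cap\Q C=\Q$ and has coefficient $0$ at $1$, so it vanishes. Hence $XX'=\overline{XX'}=X'X$. If basic sets $T,T'$ lie in $Cc$, then $\ul T\,\ul{T'}\in\A\cap\Q C=\Q$, so $tt'=1$ for all $t\in T$ and $t'\in T'$.
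\end{proof}

Let $\A$ be reduced. The regular representation of $D$ is the sum of the two-dimensional representations $M_\psi$ induced from the $n$ characters $\psi$ of $C$. For $X\in\A$ the matrices
\[
M_\psi(X)=\begin{pmatrix}\psi(X_0)&\psi(X_1)\\ \overline{\psi(X_1)}&\psi(X_0)\end{pmatrix}
\]
are Hermitian and commute. Thus $M_\psi$ splits on $\A$ into two algebra homomorphisms $\lambda_\psi,\mu_\psi:\A\to\R$, and
\begin{equation}\label{edge}
\lambda_\psi(X)+\mu_\psi(X)=2\psi(X_0),\qquad|\lambda_\psi(X)-\mu_\psi(X)|=2|\psi(X_1)| .
\end{equation}

Let $\Gamma$ be the graph whose vertices are the homomorphisms $\A\to\R$, with an edge (possibly a loop) joining $\lambda_\psi$ to $\mu_\psi$ for each $\psi$. Then $\A\otimes\R$ is the algebra of all real functions on the vertices, and the values of $X$ are its eigenvalues. The graph $\Gamma$ is connected. Indeed, if $X$ is constant on each component, then $X_1=0$ by \eqref{edge}, so $X$ is a scalar.

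Let $\A^\Q$ be the subalgebra of those $X\in\A$ whose eigenvalues are all rational. It contains $\ul H$ for every $\A$-subgroup $H$.

\begin{theorem}\label{main}
If $\A$ is a reduced Schur ring over a dihedral group, then $\A^\Q$ is spanned by the sums $\ul H$ of the $\A$-subgroups $H$.
\end{theorem}

The cyclic analogue is a theorem of Muzychuk \cite{mu}, which we shall use: \emph{a Schur ring over a finite cyclic group on which all characters of the group take rational values is spanned by sums of subgroups.}

We begin with some reductions. The trivial character of $D$ is a vertex of $\Gamma$ that is rational on $\A$. So \eqref{edge} and connectedness show that $X\in\A^\Q$ if and only if all $\psi(X_0)$ are rational. This holds if and only if the coefficient of $g\in C$ in $X_0$ depends only on the order $|g|$. Hence $\A^\Q$ is closed under the coefficientwise product and is itself a reduced Schur ring.

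For the rest of the section we therefore assume that $\A=\A^\Q$. Then $\A$ is the algebra of all $\Q$-valued functions on the vertices of $\Gamma$. Elements of $\A_\Z=\A\cap\Z D$ have integer eigenvalues. The case $n=1$ is trivial, so let $n>1$.

Choose a prime $\ell\mid n$, odd unless $n$ is a power of $2$. Let $C'$ be the subgroup of elements of $C$ of order prime to $\ell$. Call an element of $\Q C$ \emph{periodic} if it is invariant under $C_\ell$. Call $\psi$ \emph{upper} if it is nontrivial on $C_\ell$. There are $n(1-1/\ell)$ upper characters, and the periodic elements are exactly those annihilated by all of them. Put
\begin{gather*}
\B=\{X\in\A:X_0\in\Q C'\},\qquad \J=\{X\in\A:X_0\text{ is periodic}\},\\
\I=\{X\in\A:X_0\text{ and }X_1\text{ are periodic}\}.
\end{gather*}
Let $R$ be the smallest $\A$-subgroup containing $C_\ell$, and let $e=e_R$. Then $R\not\subset C$. Since stabilizers are $\A$-subgroups, $\I=e\A$.

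For $X\in\A$ let $f(m)$ be the coefficient in $X_0$ of the elements of order $m$, and put
\[
\Delta X=\sum_{g\in C'}\big(f(|g|)-f(\ell|g|)\big)g .
\]
A coset $gC_\ell$ with $g\in C'$ consists of $g$ and $\ell-1$ elements of order $\ell|g|$. On every other coset of $C_\ell$ the order is constant. Hence $X_0-\Delta X$ is periodic, and $X_0^\ell\equiv\Delta X\pmod\ell$ for $X\in\A_\Z$. Since $X_0=\bar X_0$ is central in $\Q D$, we obtain for odd $\ell$ the following version of Schur's multiplier congruence:
\begin{equation}\label{frob}
X^\ell\equiv\Delta X+(X_1\bar X_1)^{(\ell-1)/2}X_1c\pmod\ell,\qquad X\in\A_\Z .
\end{equation}
For $\ell=2$ we have $C'=1$, so $\Delta X$ is always a scalar.

\begin{lemma}\label{lB}
We have $\A=\B+\J$, and $\B$ is a subalgebra.
\end{lemma}

\begin{proof}
If $\ell=2$, then $\A=\Q+\J$, and $\B$ is $\Q$ or $\Q+\Q\iota$. Let $\ell$ be odd, and let $X$ be the sum of a basic set. The coefficients of $\Delta X$ lie in $\{0,\pm1\}$. By \eqref{frob} they are constant modulo $\ell$, and hence constant, on $T\cap C$ for each basic set $T$. So $\Delta X=X'_0$ for some $X'\in\B$, and $X-X'\in\J$. This proves the first assertion.

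Call two vertices of $\Gamma$ congruent if they agree modulo $\ell$ on $\A_\Z$. Let $t$ be the number of congruence classes, and let $\B^*\subset\A$ be the $t$-dimensional subalgebra of functions constant on each class. We show that $\B=\B^*$.

Suppose $\psi$ and $\psi'$ agree on $C'$. Then they are congruent modulo any prime ideal over $\ell$. By \eqref{edge},
\[
\lambda_\psi+\mu_\psi\equiv\lambda_{\psi'}+\mu_{\psi'}\pmod\ell\quad\text{on }\A_\Z .
\]
Distinct homomorphisms $\A_\Z\to\Z/\ell$ are linearly independent, and $\ell$ is odd. Hence $\lambda_\psi,\mu_\psi$ are congruent to $\lambda_{\psi'},\mu_{\psi'}$ in some order. So for $X\in\B^*$ the number $\psi(X_0)$ depends only on $\psi|_{C'}$, which means that $X_0\in\Q C'$. Thus $\B^*\subset\B$.

Now let $X\in\B\cap\A_\Z$ have all its eigenvalues divisible by $\ell$. Then all $\psi(X_0)$ are divisible by $\ell$, and Fourier inversion on $C'$ gives $X_0\equiv0\pmod\ell$. By Lemma \ref{sym}, $X$ is congruent to $0$ or to a multiple of $\iota$. Since $\iota$ has eigenvalues $\pm1$, in both cases $X\equiv0$. Therefore $\B\cap\A_\Z$ modulo $\ell$ embeds in $(\Z/\ell)^t$, and $\dim\B\le t$.
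\end{proof}

\begin{lemma}\label{lJ}
If $\iota$ exists, then $\J=\I+\Q\iota$. Otherwise $\J=\I$.
\end{lemma}

\begin{proof}
\emph{Step 1: if $X\in\A$ and $X_1$ is periodic, then $X\in\Q+\I$.}
The space of such $X$ is closed under the coefficientwise product, so we may assume that the coefficients of $X$ are $0$ and $1$. It suffices to show that $\Delta X$ is a scalar, since then $X-\Delta X\in\I$. This is automatic for $\ell=2$. For odd $\ell$, periodicity gives $X_1\bar X_1\equiv0\pmod\ell$, so $X^\ell\equiv\Delta X$ by \eqref{frob}. Every basic set other than $\{1\}$ meets $Cc$, so $\Delta X$ is congruent to a scalar. Its coefficients lie in $\{0,\pm1\}$, so it is a scalar.

\smallskip
\emph{Step 2: $\dim\J/\I\le1$.}
Let $\Gamma'\subset\Gamma$ consist of the edges given by the upper characters, with their endpoints. By \eqref{edge}, $\I$ consists of the functions that vanish on $\Gamma'$, and $\J$ consists of the functions that take opposite values at the two ends of each edge of $\Gamma'$. If $X$ is constant on each component of $\Gamma'$, then $X_1$ is periodic, so $X$ is constant on $\Gamma'$ by Step 1. Thus $\Gamma'$ is connected, and $\dim\J/\I\le1$.

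If $\iota$ exists, it lies in $\J\setminus\I$, and we are done. From now on suppose that every basic set meets $C$ and that $\J\ne\I$. We shall derive a contradiction.

\smallskip
\emph{Step 3: a generator of $\J/\I$.}
By Step 2, $\J=\I\oplus\Q s$, where $s$ equals $\pm1$ on $\Gamma'$ and $0$ at all other vertices. Since $\I=e\A$, we have $es=0$ and $s^2=1-e$. As $R\not\subset C$, we have $\ve(e)=0$. So we may choose the sign of $s$ to make $\ve(s)=1$.

Both $\I$ and $\J$ contain $\ul D$ and are closed under the coefficientwise product. So they correspond to partitions of $D$, and the second partition is obtained from the first by splitting one part $T$ into two parts $Z,Z'$. The set $T$ is a union of cosets $Rg$, so $e\ul Z$ is an element of $\I$ supported on $T$. Hence $e\ul Z=\delta\ul T$, where $\delta=|Z|/|T|$ and $\delta|R|\in\Z$. Therefore
\begin{equation}\label{s}
\beta s=(1-e)\ul Z=(1-\delta)\ul Z-\delta\ul{Z'}
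\end{equation}
for some $\beta\ne0$. Applying $\ve$ gives $\beta=\ve(\ul Z)=-\ve(\ul{Z'})$. After exchanging $Z$ and $Z'$ if necessary, $\beta$ is a positive integer. We write $s(g)$ for the coefficient of $g$ in $s$.

\smallskip
\emph{Step 4: $\ell$ is odd.}
Since $\ul Z\in\J$, we have $\Delta\ul Z=0$. By \eqref{frob}, the coefficients of $\ul Z^{\,\ell}$ on $C$ are divisible by $\ell$. Every basic set meets $C$, so all its coefficients are divisible by $\ell$. Applying $\ve$ gives $\ell\mid\beta$. By \eqref{s},
\[
\sum_{g\in D}\ve(g)s(g)^2=\frac{(1-\delta)^2-\delta^2}{\beta}=\frac{1-2\delta}\beta>-\frac1\ell .
\]
On the other hand, $\det M_\psi(s)=-1$ for upper $\psi$, and $\det M_\psi(s)\le1$ for all $\psi$. By the Parseval identity,
\[
\sum_{g\in D}\ve(g)s(g)^2=\frac1n\sum_\psi\det M_\psi(s)\le-\Big(1-\frac1\ell\Big)+\frac1\ell .
\]
Together these inequalities give $\ell<3$, a contradiction.

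\smallskip
\emph{Step 5: $\ell=2$, so that $n$ is a power of $2$.}
For $g\in C$ the rational number
\[
2n\,s(g)=\sum_\psi\big(\lambda_\psi(s)+\mu_\psi(s)\big)\overline{\psi(g)}
\]
is an algebraic integer. Every basic set meets $C$, so $2ns\in\Z D$. By \eqref{s}, the coefficients of $s$ on $Z$ and $Z'$ differ by $1/\beta$. Hence $\beta\mid2n$, and $\beta$ is a power of $2$.

Take an upper $\psi$, and put $\xi=\psi((\ul Z)_1)\in\Z[\zeta]$, where $\zeta=e^{2\pi i/n}$. The eigenvalues of $M_\psi(\ul Z)$ are $\pm\beta$, so $\xi\bar\xi=\beta^2$. Only one prime ideal of $\Z[\zeta]$ lies over $2$, so $\beta$ divides $\xi$. But $\psi$ is faithful, so the coordinates of $\xi\ne0$ in the integral basis $1,\zeta,\dots,\zeta^{n/2-1}$ lie in $\{0,\pm1\}$. Hence $\beta=1$.

Comparing the coefficients of $1$ in $s^2=1-e$ now gives
\[
|T|\,\delta(1-\delta)=1-1/|R| .
\]
Since $|T|\ge|R|$ and $1/|R|\le\delta\le1-1/|R|$, this forces $|T|=|R|$, and one of $Z,Z'$ is a single element. That element lies in $\J$, and hence in $Cc$. So some basic set does not meet $C$, a contradiction.
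\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$. If $\iota$ exists, it lies in $\B$. So Lemmas \ref{lB} and \ref{lJ} give $\A=\B+\I$.

The subalgebra $\B$ is spanned by sums of basic sets. The union $D'$ of these sets is therefore a subgroup, and $D'\cap C\subset C'\ne C$. Either $D'=1$, or $\B$ is a reduced Schur ring with rational eigenvalues over the smaller dihedral group $D'$. So $\B$ is spanned by sums of subgroups.

To treat $\I$, we may assume that $c\in R$. Let $R\cap C=C_k$. Every $X\in\I$ has the form $X_0(1+c)$ with $X_0$ invariant under $C_k$, and $(XX')_0=2X_0X'_0$ for $X,X'\in\I$. Hence the elements $X_0$, regarded as functions on $C/C_k$, form a Schur ring over this cyclic group. All characters take rational values on it. By Muzychuk's theorem, $\I$ is spanned by elements $\ul{C_m}(1+c)$, and these are sums of subgroups.
\end{proof}

\section{Multiple decompositions and moments in $\R_t[\theta]$}

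We return to the notation of Section 2. Call a right factor \emph{harmonic} if it is equivalent to some $\cos(k\theta+b)$. A prime right factor of degree greater than one is not harmonic. The next lemma is a real form of \cite[Lemma 2.4]{pt}.

\begin{lemma}\label{harm}
Let $w$ be a non-harmonic right factor of $p$ of degree $k$. Then $k\nmid d$, and $w$ is the only right factor of $p$ of degree $k$. If $w$ has mean value zero and $p\circ\nu=p$, where $\nu=\pm\theta+b$, then $w\circ\nu=\pm w$.
\end{lemma}

\begin{proof}
The subgroup corresponding to $w$ contains $C_k$ with index two. If $k\mid d$, then $w\in\R_t(k\theta)$ by Lemma \ref{corr}, so $w$ is harmonic. The subgroup of a second right factor of degree $k$ would intersect that of $w$ in $C_k$. Then $C_k$ would be an $\A_p$-subgroup, and $k$ would divide $d$. Finally, $w\circ\nu$ is a right factor of degree $k$ with the same mean value and the same $L^2$ norm as $w$.
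\end{proof}

\begin{proposition}\label{one}
Every $p\in\R_t[\theta]\setminus\R$ has at most one prime right factor of degree greater than one.
\end{proposition}

\begin{proof}
\emph{The case $d=1$.} We use a ramification count of the kind introduced by Ritt \cite{ritt}. Suppose that $w_1,w_2$ are two such factors, with subgroups $H_1,H_2$. By minimality $H_1\cap H_2=1$, so $K=\R(w_1,w_2)$. By Lemma \ref{sym}, $H_1H_2$ is an $\A_p$-subgroup. It corresponds to a right factor
\[
u=P_1\circ w_1=P_2\circ w_2,\qquad m_1=\deg P_1=|H_2|,\quad m_2=\deg P_2=|H_1| .
\]
Both $m_1$ and $m_2$ are even and at least $4$. Since $[\C(z):\C(u)]=m_1m_2$, the curve $P_1(x)=P_2(y)$ is irreducible, and $(w_1,w_2)$ parametrizes it birationally.

An $\A_p$-subgroup $H'$ between $H_2$ and $H_1H_2$ equals $(H'\cap H_1)H_2$. So the minimality of $H_1$ shows that $P_2$ is indecomposable over $\R$. It follows that, for every $a\in\C$, the multiplicities of the roots of $P_2-a$ have greatest common divisor $1$. Indeed, suppose $P_2-a=\alpha V^l$ with $l$ prime and $V$ monic. Comparing the highest coefficients shows that $V$ is real, and $\deg V=m_2/l\ge2$, which contradicts indecomposability. The same holds for $P_1$.

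Let $r_x$ and $s_y$ be the local degrees of $P_1$ at $x$ and of $P_2$ at $y$. Put
\[
\omega(x)=\sum_{y:\,P_2(y)=P_1(x)}\big(r_x-\gcd(r_x,s_y)\big).
\]
Over a point $(x,y)$ of the curve lie $\gcd(r_x,s_y)$ values of $z$, and at each of them $w_2$ has local degree $r_x/\gcd(r_x,s_y)$. As a function of $z$, $w_2$ has degree $m_1$ and two poles. So the Riemann--Hurwitz formula gives
\[
\sum_x\omega(x)=m_1,\qquad\text{whereas}\qquad\sum_x(r_x-1)=m_1-1 .
\]

Let $r=r_x>1$, and consider the numbers $s_y$ occurring in $\omega(x)$. At least one of them is not divisible by $r$. If exactly one is not, then it is prime to $r$, and $\omega(x)=r-1$. Otherwise $\omega(x)\ge r$. Equality then requires exactly two such $s_y$, each with $\gcd(r,s_y)=r/2$, and so $r=2$. If $r$ is even, the second alternative holds, because the number of odd $s_y$ is positive and even. Comparing the two sums above, we obtain the following.
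\begin{itemize}
\item[(i)] $P_1$ has exactly one point $x_0$ of even local degree. Moreover $r_{x_0}=2$, and $P_2-P_1(x_0)$ has exactly two roots of odd multiplicity.
\item[(ii)] For every other critical point $x$ of $P_1$, exactly one root of $P_2-P_1(x)$ has multiplicity not divisible by $r_x$.
\end{itemize}
The symmetric statements hold for $P_2$, with a point $y_0$ in place of $x_0$. Put $a=P_1(x_0)$ and $b=P_2(y_0)$.

Since $K=\R(w_1,w_2)$, all but finitely many real points of the curve come from real $\theta$. Its real locus is therefore bounded, so the leading coefficients of $P_1$ and $P_2$ have opposite signs. Thus one of these polynomials attains a minimum on $\R$ and the other a maximum, necessarily at $x_0$ and $y_0$. The nonconstant function $u$ takes its values on $\R$ between $a$ and $b$, so $a\neq b$.

By (i) and its symmetric version, $P_2-a$ now has just two distinct roots, and so does $P_1-b$. The roots of $P_1-b$ account for $m_1-2$ zeros of $P_1'$, and the remaining zero is $x_0$. Hence $P_1-a$ has $m_1-2\ge2$ simple roots. But $P_2-a$ has a root of odd multiplicity at least $3$. This contradicts (ii) for $P_2$.

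\smallskip
\emph{The general case.} Write $p=\widetilde p(d\theta)$. Let $w$ be a prime right factor of degree $k>1$ with mean value zero, and let $H$ be its subgroup. By Lemma \ref{harm}, $w(\theta+2\pi/d)=\pm w(\theta)$. The group $HC_d$ is an $\A_p$-subgroup, and its field $\R(w)\cap\R_t(d\theta)$ is $\R(w)$ or $\R(w^2)$. So $[HC_d:H]\le2$, and $HC_d$ corresponds to $\widetilde w(d\theta)$ for a right factor $\widetilde w$ of $\widetilde p$.

We have $\deg\widetilde w>1$, since otherwise $|HC_d|=2d$ and $k\mid d$. Further, $\widetilde w$ is prime. Indeed, let $H'\not\subset C$ be an $\A_p$-subgroup with $C_d\subset H'\subset HC_d$. Then $H'=(H'\cap H)C_d$, so $H'\cap H\not\subset C$, and $H\subset H'$ by minimality.

By the first case applied to $\widetilde p$, the group $HC_d$ does not depend on $w$. The subgroups of any two prime right factors of degree greater than one thus have index at most two in the same group. Either they have the same order, or one contains the other. They coincide, by Lemma \ref{harm} in the first case and by minimality in the second.
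\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The function $\cos(\theta-b)$ is a right factor of $p$ if and only if $b$ is an axis of $p$. So part 1 follows from Proposition \ref{one}.

In part 2 the axes of $p$ are the numbers $\pi j/d$. Let $p=P\circ w$. If $w=\cos(k\theta+b)$, then $2\pi/k$ is a period of $p$ and $-b/k$ is an axis, which gives a).

Now let $w$ be non-harmonic with mean value zero. By Lemma \ref{harm},
\[
w(-\theta)=\pm w(\theta),\qquad w(\theta+2\pi/d)=\pm w(\theta).
\]
If both signs are $+$, then $w=W(\cos d\theta)$, which gives b). For the three other choices of signs, the Fourier expansion shows that $w=f(\theta)S(\cos d\theta)$ with $f$ as in c). In these cases some symmetry of $p$ changes the sign of $w$, so $P=U(x^2)$. Since $f^2=\kappa(\cos d\theta)$, we get $A=U\circ(\kappa S^2)$.

The right factors of degree one are the functions $\cos(\theta+\pi j/d)$, $0\le j<d$. By Proposition \ref{one} there is at most one further prime right factor $w_*$. Suppose it exists, and normalize it to have mean value zero. It has no axis, so by Lemma \ref{harm} it changes sign under every reflection $\theta\mapsto2\pi j/d-\theta$. It is therefore odd and has period $2\pi/d$. So it is of type c) with $f=\sin d\theta$, and \eqref{exc} holds.

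Conversely, if \eqref{exc} holds, then the right factor $\sin d\theta\,S(\cos d\theta)$ changes sign under all these reflections. Hence it is not a polynomial in any $\cos(\theta+\pi j/d)$. So $w_*$ exists, and $\sin d\theta\,S(\cos d\theta)$ is a polynomial in $w_*$. This completes part 2.

For part 3, let $H_i$ be the subgroup of $w_i$. By Lemma \ref{corr}, a family of the $w_i$ has a common right factor if and only if the corresponding sets $H_i\cap Cc$ have a common element. These sets are cosets of subgroups of the cyclic group $C$. By the Chinese remainder theorem, they have a common element as soon as every two of them do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $w$ is a right factor of $p$, then $p^j\,d(Q\circ w)$ is the differential of a polynomial in $w$. Also, $p^j$ and $q_0'$ have no frequency in common. So \eqref{ans} implies \eqref{mom}.

Conversely, write $p=\widetilde p(d\theta)$ and $q=q_0+\widetilde q(d\theta)$. Then \eqref{mom} is equivalent to the same condition for $\widetilde p,\widetilde q$, and $p$ is exceptional if and only if $\widetilde p$ is. We may therefore assume that $d=1$, so that $\A=\A_p$ is reduced.

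We first show that $vq=0$, where $v=\sum_{g\in D}\ve(g)g$. This criterion is known (\cite{pr}, \cite{abc}), and we include its short proof. Write $q=\sum_ma_m\tau^m$. Moving the contour $|z|=1$ to a neighbourhood of infinity gives
\[
\int_0^{2\pi}p^j\,dq=\oint\tau^{nj}\,dq=-2\pi i\,nj\,a_{-nj}.
\]
So \eqref{mom} implies that $\ul Cq=n\sum_ja_{nj}p^j$ lies in $\C[p]$, and hence so does $vq=(1-c)\ul Cq$. The group $G_0={\rm Gal}(N/\C(p))$ therefore fixes $vq$. It is transitive on the embeddings of $K$, since $[\C(z):\C(p)]=2n$. As the coefficients of $v$ sum to zero,
\[
|G_0|\,vq=\Big(\sum_{\gamma\in G_0}\gamma\cdot v\Big)q=0 .
\]

Now put $E=\sum_{\gamma\in G_1}\gamma\cdot v\in\A$. Then $Eq=0$, and $E\ne0$ because its coefficient at $1$ is $|G_1|$. Since $vX=\ve(X)v$, formula \eqref{comm} gives
\[
EX=\ve(X)E,\qquad X\in\A .
\]
In particular $E^2=\ve(E)E$, so $E\in\A^\Q$.

Let $H_1,\dots,H_r$ be the minimal nontrivial $\A$-subgroups. They correspond to the prime right factors $w_1,\dots,w_r$ of $p$. By Theorem \ref{t1}, $r=2$ with factors $\cos\theta$ and $w_*$ if $p$ is exceptional, and $r=1$ otherwise. Put
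\[
\Pi=\prod_{i=1}^r(1-e_{H_i}).
\]
Since $H_i\not\subset C$, we have $\ve(\Pi)=1$, so $E\Pi=E$. On the other hand, $\A$ is commutative, so $\ul H\,\Pi=0$ for every nontrivial $\A$-subgroup $H$. By Theorem \ref{main}, $\A^\Q\Pi=\Q\Pi$. Hence $E$ is a nonzero multiple of $\Pi$, and $\Pi q=0$. This means that
\[
q=e_{H_1}q\quad\text{if }r=1,\qquad q=e_{H_1}q+e_{H_2}(q-e_{H_1}q)\quad\text{if }r=2 .
\]
Finally, $e_{H_i}$ is a multiple of the trace from $K$ to $\R(w_i)$, and $\R_t[\theta]$ is integral over $\R[w_i]$. So $e_{H_i}$ maps $\R_t[\theta]$ into $\R[w_i]$, and we obtain \eqref{ans}.
\end{proof}

\end{document}
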